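\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,latexsym}
\theoremstyle{plain}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\Om}{\Omega}

\begin{document}

\title[Surjectivity of non-power words]
{A Superlinear Lower Bound in the Surjectivity Problem for Non-Power Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Shalev predicts that a word which is not a proper power is
surjective on all finite simple groups of Lie type of large enough rank.
We show that no bound on the rank that is linear in the length of the word
can suffice. For each power $m \geq 2$ of $2$ we give a non-power word
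$w_m(x,y)$ of length $7m+4$ which takes no transvection of $Sp_{2n}(2)$ as a
value if $n \leq \frac{1}{6}m\log^* m$. Part of the obstruction is present in
every rank: if $w_m(x,y)$ is a transvection, then $x$ has a Jordan block of size
$m+1$ with eigenvalue different from $1$. In contrast, every non-trivial word of
length $l$ takes all long root elements as values in every finite classical
group of dimension at least $2l+4$ that is not symplectic in characteristic $2$.
The conjecture itself is left open.
\end{abstract}

\maketitle

\section{Introduction}

For a word $w$ in a free group and a group $G$, let $w(G)$ be the set of values
of $w$ on $G$. Larsen, Shalev, and Tiep \cite{LST} proved that $w(S)^2 = S$
whenever $w \neq 1$ and the finite non-abelian simple group $S$ is large enough.
Guralnick and Tiep \cite{GT} extended this to the non-central elements of
quasisimple groups, and gave an explicit threshold for power words. Two factors
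are needed for proper powers, but one factor is expected to suffice for all
other words, provided that the rank is large.

To make this precise, let $N(w)$ be the least integer $N$ such that $w(S) = S$
for all finite simple groups $S$ of Lie type of rank at least $N$, with
$N(w) = \infty$ if there is no such integer. The Lie-type part of a conjecture
of Shalev, cf. \cite[Conjecture 5.5]{BGK}, asserts that $N(w) < \infty$ if
$w \neq 1$ is not a proper power. The rank cannot be replaced by the order here,
because Jambor, Liebeck, and O'Brien \cite{JLO} found non-power words that are
not surjective on infinitely many groups $PSL_2(q)$. Words with very few values
on a prescribed simple group were constructed by Kassabov and Nikolov \cite{KN}
and by Lubotzky \cite{Lu}.

We study the effective form of the conjecture: how large must $N(w)$ be in terms
of the length of $w$? For a power $m \geq 2$ of $2$, put
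\begin{equation}\label{word}
  a = x^m, \qquad b = y^{-1}x^{2m}y, \qquad w_m(x,y) = b^{-1}ab\,a^{-2}.
\end{equation}
Thus $w_m = y^{-1}x^{-2m}y\,x^m\,y^{-1}x^{2m}y\,x^{-2m}$ is cyclically reduced
of length $7m+4$. The syllable $x^m$ occurs in it exactly once, so $w_m$ is not
a proper power. Set $t_0 = 1$ and $t_{j+1} = 2^{t_j}$, and let $\log^* m$ be the
least $j$ with $m \leq t_j$. Our main result is the following.

\begin{thm}\label{main1}
{\sl Let $m \geq 2$ be a power of $2$. If $w_m(Sp_{2n}(2))$ contains a
transvection, then $n > m$ and
$$n > \frac{m\log^* m}{6}.$$}
\end{thm}

Since $Sp_{2n}(2)$ is simple of rank $n$ for $n \geq 3$, we obtain

\begin{cor}\label{linear}
{\sl There is no constant $C$ such that $N(w) \leq Cl$ for all words $w$ of
length $l \geq 1$ in two variables that are not proper powers.}
\end{cor}

The word $x^m$ takes no transvection as a value in any group $Sp_{2n}(2)$, see
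Lemma \ref{even}. The next result shows that $w_m$ retains much of this
behavior, with no restriction on the rank.

\begin{thm}\label{main2}
{\sl Let $m \geq 2$ be a power of $2$, let $n \geq 1$, and let
$x,y \in Sp_{2n}(2)$ be such that $w_m(x,y)$ is a transvection. Then, over
$\overline{\FF}_2$, all Jordan blocks of $x$ have size at most $m+1$, and $x$ has
a Jordan block of size $m+1$ with eigenvalue different from $1$. In particular,
$x$ is neither semisimple nor unipotent.}
\end{thm}

Transvections are the long root elements of symplectic groups. In every other
classical family, a linear bound does hold for long root elements, even for
proper powers.

\begin{thm}\label{main3}
{\sl Let $w$ be a non-trivial word of length $l$, and let $G$ be one of the
groups $SL_N(q)$, $SU_N(q)$, $\Om^{\epsilon}_N(q)$, or $Sp_N(q)$, where $q$ is
odd if $G$ is symplectic, and also if $G$ is orthogonal and $N$ is odd. If
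$N \geq 2l+4$, then $w(G)$ contains every long root element of $G$.}
\end{thm}

These results fall short of deciding Shalev's conjecture. A counterexample would
follow if the Jordan block in Theorem \ref{main2} could be excluded in all ranks,
for a single $m$. We can exclude it only in the range of Theorem \ref{main1}, and
we do not claim that $N(w_m) = \infty$.

\smallskip
Several ingredients are classical. The word $w_m$ is obtained by substituting a
power into a variant of the relator of Baumslag's group \cite{Ba}; substitutions
into that relator were studied by Baumslag, Miller, and Troeger \cite{BMT}. The
use of the least prime divisor goes back to Higman \cite{H}. Lemma \ref{filt} is
modeled on the theorem of Laffey \cite{La} and Guralnick \cite{G} that two
matrices with commutator of rank one are simultaneously triangularizable, and on
the kernel-or-image argument for it in \cite{CLR}. Theorem \ref{main3} rests on
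the Magnus expansion \cite{M}. Our starting point is that a matrix $a$ over
$\FF_2$ has the same characteristic polynomial as $a^2$. This makes the rank one
argument available for the relation $b^{-1}ab = a^2$. Theorem \ref{main1} then
comes from comparing the eigenvalue multiplicities of $a$ and $b$ on many
different scales.

\smallskip
In \S2 we analyze the solutions of $w_m(x,y) = T$ for a transvection $T$, and
deduce Theorem \ref{main2}. The multiplicity count that yields Theorem
\ref{main1} occupies \S3, and \S4 contains the proof of Theorem \ref{main3}.

\section{Transvections as values of $w_m$}

In this section and the next, $K = \overline{\FF}_2$. For an operator $g$ on a
finite-dimensional $K$-space and $\al \in K$, we write
$\nu_g(\al) = \dim\Ker(g-\al)$. We will often use the inequality
$|\nu_g(\al) - \nu_h(\al)| \leq \rank(g-h)$, and the identity
$(g-\al)^2 = g^2-\al^2$. If $g$ is a matrix over $\FF_2$, then
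$\nu_g(\al) = \nu_g(\al^2)$.

\subsection{Two observations}

\begin{lem}\label{even}
{\sl If $g \in Sp_{2n}(K)$, then $\nu_{g^2}(1)$ is even.}
\end{lem}

\begin{proof}
Let $(\cdot,\cdot)$ be the invariant alternating form. For every vector $u$,
$$(u,(g+g^{-1})u) = (u,gu)+(gu,u) = 0.$$
So the bilinear form $(u,(g+g^{-1})u')$ is alternating and has even rank. Its
rank equals $\rank(g+g^{-1}) = \rank(g^2-1) = 2n-\nu_{g^2}(1)$.
\end{proof}

\begin{lem}\label{cyclic}
{\sl Let $Q = \bigoplus_{i \in \ZZ/d\ZZ}Q_i$ be a finite-dimensional $K$-space,
let $c \in GL(Q)$ satisfy $cQ_i = Q_{i+1}$ for all $i$, and let
$\beta \in K^\times$.

{\rm (i)} $\nu_c(\beta) \leq (\dim Q)/d$.

{\rm (ii)} $\nu_c(\zeta\beta) = \nu_c(\beta)$ whenever $\zeta^d = 1$.

{\rm (iii)} If $d$ is even, then $\dim\Ker(c-\beta)^2 = 2\nu_c(\beta)$.}
\end{lem}

\begin{proof}
A vector $\sum_i e_i$ with $e_i \in Q_i$ lies in $\Ker(c-\beta)$ exactly when
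$ce_i = \beta e_{i+1}$ for all $i$. Hence $\nu_c(\beta)$ is the dimension of the
$\beta^d$-eigenspace of $c^d$ on $Q_0$, or equally on any $Q_i$. This gives (i)
and (ii). If $d$ is even, apply the same formula to $c^2$ and $\beta^2$, on
$\bigoplus_i Q_{2i}$ and on $\bigoplus_i Q_{2i+1}$. This gives (iii).
\end{proof}

\subsection{The structure of a solution}
Until the end of \S3, we fix a power $m \geq 2$ of $2$ and elements
$x,y \in Sp_{2n}(2)$ such that $T := w_m(x,y)$ is a transvection. We put
$N = 2n$ and let these elements act on $V = K^N$. With $a$, $b$ as in
(\ref{word}) and $s := a^2$, we have
\begin{equation}\label{rel}
  b^{-1}ab = Ts, \qquad b = y^{-1}sy.
\end{equation}
Let $k(\al)$ be the algebraic multiplicity of $\al$ as an eigenvalue of $a$.
Since $k(\al) = k(\al^2)$, this is also its multiplicity for $s$ and for $b$.
Call $\al$ {\it defective} if $\nu_a(\al) < k(\al)$. The set of defective
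eigenvalues is stable under $\al \mapsto \al^2$.

\begin{lem}\label{jordan}
{\sl {\rm (i)} All Jordan blocks of $x$ have size at most $m+1$. In particular,
$s$ and $b$ are diagonalizable, of the same odd order.

{\rm (ii)} If $\al$ is defective, then $\al \neq 1$, $k(\al) \geq m+1$, and $x$
has a Jordan block of size $m+1$ whose eigenvalue is the $m^{\mathrm{th}}$ root
of $\al$.}
\end{lem}

\begin{proof}
As $\rank(Ts-s) = 1$, (\ref{rel}) gives
$$\nu_a(\al) = \nu_{Ts}(\al) \geq \nu_s(\al)-1 = \nu_s(\al^2)-1
  = \dim\Ker(a-\al)^2-1.$$
Let $\xi$ be the unique element of $K$ with $\xi^m = \al$, so that
$a-\al = (x-\xi)^m$. If the Jordan blocks of $x$ with eigenvalue $\xi$ have
sizes $k_1,k_2,\ldots$, then the above inequality reads
$$\sum_i\bigl(\min(k_i,2m)-\min(k_i,m)\bigr) \leq 1.$$
Since $m \geq 2$, every $k_i$ is at most $m+1$. Hence $s = x^{2m}$ is
diagonalizable, and (i) follows.

Moreover, $\al$ is defective precisely when some $k_i$ equals $m+1$, and in that
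case $\nu_s(\al)-\nu_a(\al) = 1$. Both $a$ and $s$ are squares in $Sp_{2n}(2)$,
so $\nu_s(1)-\nu_a(1)$ is even by Lemma \ref{even}. Thus $1$ is not defective.
\end{proof}

By an {\it orbit} we mean an orbit $\Om$ of $\al \mapsto \al^2$ on the set of
eigenvalues of $a$. Its size $|\Om|$ is the degree over $\FF_2$ of each of its
elements. For an operator $g$ on $V$, let $V_\Om(g)$ be the sum of the
generalized eigenspaces of $g$ with eigenvalues in $\Om$, and let $V^\Om(g)$ be
the sum of the remaining ones. Then $V_\Om(a) = V_\Om(s)$ and
$V^\Om(a) = V^\Om(s)$. We denote these spaces by $V_\Om$ and $V^\Om$.

\begin{lem}\label{filt}
{\sl The space $V$ has a filtration by $\langle a,b\rangle$-invariant subspaces
with the following factors.

{\rm (i)} For each non-defective orbit $\Om$, a factor $Q_\Om$ which is
isomorphic to $V_\Om$ as an $\langle a\rangle$-module. The element $b$ permutes
the $|\Om|$ eigenspaces of $a$ in $Q_\Om$ cyclically.

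{\rm (ii)} One further factor $W$, possibly zero, which is isomorphic as an
$\langle a\rangle$-module to the sum of the $V_\Om$ over all defective orbits.
The operator induced by $b^{-1}ab-s$ on $W$ has rank at most $1$.}
\end{lem}

\begin{proof}
Write $Tse = se+f(e)v$ for $e \in V$, where the vector $v$ and the linear form
$f$ are defined over $\FF_2$. Let $\Om$ be a non-defective orbit and
$\al \in \Om$. Then
$$\nu_{Ts}(\al) = \nu_a(\al) = k(\al) = \nu_s(\al).$$
Suppose that $v \notin \Img(s-\al)$. Every $e \in \Ker(Ts-\al)$ satisfies
$(s-\al)e = f(e)v$, which forces $f(e) = 0$ and $e \in \Ker(s-\al)$. Comparing
dimensions, we find that $f$ vanishes on $\Ker(s-\al)$. Since $s$, $v$, $f$ are
defined over $\FF_2$ and $s$ is diagonalizable, at least one of the following
holds:
$${\rm (I)}\ \ f(V_\Om) = 0, \qquad\qquad {\rm (II)}\ \ v \in V^\Om.$$
We assign to each non-defective orbit one type, (I) or (II), which holds for it.

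Note that $V_\Om(Ts) = b^{-1}V_\Om$ and $V^\Om(Ts) = b^{-1}V^\Om$ by (\ref{rel}).
In type (I), $Ts$ agrees with $s$ on $V_\Om$. Hence
$V_\Om \subseteq V_\Om(Ts) = b^{-1}V_\Om$, and so $V_\Om$ is $b$-invariant. We
set $Q_\Om = V_\Om$. In type (II), $V^\Om$ is $Ts$-invariant and $Ts$ agrees with
$s$ on $V/V^\Om$. Hence $b^{-1}V^\Om = V^\Om(Ts) \subseteq V^\Om$, and so $V^\Om$
is $b$-invariant. We set $Q_\Om = V/V^\Om$. In both cases $a$ is diagonalizable
on $Q_\Om$ and $b^{-1}ab = a^2$ holds there. So $b$ maps the $\al$-eigenspace of
$a$ in $Q_\Om$ onto the $\al^2$-eigenspace.

Let $U$ be the sum of the $V_\Om$ of type (I), and let $C$ be the intersection of
the $V^\Om$ of type (II). Then $U \subseteq C$ are $\langle a,b\rangle$-invariant.
The modules $U$ and $V/C$ are the direct sums of the $Q_\Om$ of type (I) and of
type (II), respectively, and $W := C/U$ satisfies (ii).
\end{proof}

\begin{lem}\label{least}
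{\sl There is a defective orbit $\Om_0$ such that $|\Om_0|$ has a prime divisor
$r$ which does not divide the order of $b$.}
\end{lem}

\begin{proof}
If $s = 1$, then $1$ is the only eigenvalue of $a$. As it is not defective, we get
$a = 1$ and $T = 1$, which is absurd. So the common order of $s$ and $b$ has a
least prime divisor $p$, and $p$ is odd. Choose an eigenvalue $\al_0$ of order
divisible by $p$, and let $\Om_0$ be its orbit. Then $p$ divides $2^{|\Om_0|}-1$.
So the order of $2$ modulo $p$ divides $|\Om_0|$, and this order lies strictly
between $1$ and $p$. Any prime divisor $r$ of it is less than $p$, and therefore
does not divide $|b|$. If $\Om_0$ were not defective, then $|\Om_0|$ would divide
$|b|$ by Lemma \ref{filt}(i), a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
By Lemma \ref{least}, a defective eigenvalue exists. The theorem now follows from
Lemma \ref{jordan}. \qed

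\section{Eigenvalue multiplicities}

We keep the notation of \S2. Since $|\Om_0| \geq 2$, Lemma \ref{jordan}(ii) gives
\begin{equation}\label{first}
  N \geq \dim V_{\Om_0} \geq 2(m+1).
\end{equation}
Put $L = \lceil N/m \rceil$, so that $L \geq 3$ and $N \leq Lm$. Let $R$ be the
number of defective eigenvalues. Then $R \leq N/(m+1) < L$.

\subsection{The defective factor}
The element $a$ has few distinct eigenvalues on $W$. We show that, nevertheless,
no small set of eigenvalues of $b$ accounts for most of $\dim W$.

\begin{pro}\label{loss}
{\sl Let $b_W$ be the operator induced by $b$ on $W$. For any set $S$ of
eigenvalues of $b$ on $V$,
$$\sum_{\beta \in S}\nu_{b_W}(\beta) \leq \dim W-2(m+1)+4R|S|.$$}
\end{pro}

\begin{proof}
1) For a defective eigenvalue $\al$, let $W_\al$ be the generalized
$\al$-eigenspace of $a$ in $W$. Since $s$ is diagonalizable, it acts on $W_\al$ as
the scalar $\al^2$. Let $W'$ be the kernel of $b^{-1}ab-s$ on $W$. It has
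codimension at most $1$ by Lemma \ref{filt}(ii). For $e \in W_\al \cap W'$ we have
$abe = bse = \al^2be$, whence $be \in W_{\al^2}$. As
$\dim W_\al = \dim W_{\al^2}$, the restriction of $b_W$ to $W_\al \cap W'$ extends
to an isomorphism $W_\al \to W_{\al^2}$. Together these isomorphisms define
$b_0 \in GL(W)$ with
$$b_0W_\al = W_{\al^2}, \qquad \rank(b_W-b_0) \leq R.$$
Write $W = W^0 \oplus W^1$, where $W^0$ is the sum of the $W_\al$ with
$\al \in \Om_0$ and $W^1$ is the sum of the others. Both summands are
$b_0$-invariant. Let $c$ and $c'$ be the restrictions of $b_0$ to $W^0$ and $W^1$.
Lemma \ref{cyclic} applies to $c$, with $d = |\Om_0|$.

\smallskip
2) We claim that $\nu_c(\beta) \leq 3R$ for every eigenvalue $\beta$ of $b$.
Let $r$ be the prime given by Lemma \ref{least}.

Suppose that $r$ is odd, and let $\zeta \in K^\times$ have order $r$. The order of
$\beta$ divides $|b|$, so it is prime to $r$. Hence the order of $\zeta\beta$ is
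divisible by $r$, and $\zeta\beta$ is not an eigenvalue of $b$. By Lemma
\ref{cyclic}(ii),
$$\nu_c(\beta) = \nu_c(\zeta\beta) \leq \nu_{b_0}(\zeta\beta) \leq R.$$

Suppose now that $r = 2$. By Lemma \ref{cyclic}(iii),
$$\nu_c(\beta) = \dim\Ker(c-\beta)^2-\nu_c(\beta)
  \leq \dim\Ker(b_0-\beta)^2-\nu_{b_0}(\beta).$$
As $b_W$ is diagonalizable and $\rank(b_W^2-b_0^2) \leq 2R$, we have
$$\dim\Ker(b_0-\beta)^2 \leq \nu_{b_W}(\beta)+2R, \qquad
  \nu_{b_0}(\beta) \geq \nu_{b_W}(\beta)-R.$$
The claim follows in this case as well.

\smallskip
3) For $\beta \in S$ we now get
$$\nu_{b_W}(\beta) \leq \nu_c(\beta)+\nu_{c'}(\beta)+R \leq \nu_{c'}(\beta)+4R.$$
Sum over $S$, and use that
$\sum_\beta\nu_{c'}(\beta) \leq \dim W^1 \leq \dim W-2(m+1)$.
\end{proof}

\subsection{Passing from one scale to the next}
For an integer $\sigma \geq 1$, put
$$S(\sigma) = \{\beta \in K^\times \mid k(\beta) \geq m/\sigma\}, \qquad
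  M(\sigma) = \sum_{\beta \in S(\sigma)}k(\beta).$$
Then $M(\sigma) \leq N$ and $|S(\sigma)| \leq N\sigma/m \leq L\sigma$. Every
defective eigenvalue belongs to $S(\sigma)$. In particular, $M(1) \geq 2(m+1)$.

\begin{pro}\label{step}
{\sl Suppose that $8L^2\sigma \leq m$, and let $\sigma' = 2^{4L^2\sigma+3}$. Then
$$M(\sigma') \geq M(\sigma)+m.$$}
\end{pro}

\begin{proof}
Write $S = S(\sigma)$ and $D = 4L^2\sigma$. We compute $M(\sigma)$ from the
eigenvalues of $b$, and $M(\sigma')$ from those of $a$. Since $b$ is
diagonalizable, $M(\sigma) = \sum_{\beta \in S}\nu_b(\beta)$, and this is the sum
of the corresponding quantities for the factors in Lemma \ref{filt}. We divide the
factors into four groups.

\smallskip
(a) The factor $W$. We have $4R|S| \leq 4L^2\sigma \leq m/2$. By Proposition
\ref{loss}, the contribution of $W$ is at most $\dim W-3m/2$.

\smallskip
(b) The factors $Q_\Om$ with $\Om \subseteq S(\sigma')$. They contribute at most
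their total dimension, which is $M(\sigma')-\dim W$.

\smallskip
(c) The remaining factors $Q_\Om$ with $|\Om| \leq D$. Fewer than $2^{D+1}$
elements of $K$ have degree at most $D$ over $\FF_2$, and each eigenvalue of $a$ on
these factors has multiplicity less than $m/\sigma' = m/2^{D+3}$. So their total
dimension, and hence their contribution, is at most $m/4$.

\smallskip
(d) The remaining factors $Q_\Om$ with $|\Om| > D$. By Lemmas \ref{filt}(i) and
\ref{cyclic}(i), every eigenvalue of $b$ on $Q_\Om$ has multiplicity at most
$(\dim Q_\Om)/D$. So these factors contribute at most
$$\frac{|S|N}{D} \leq \frac{L\sigma \cdot Lm}{4L^2\sigma} = \frac{m}{4}.$$

\smallskip
Adding up, we obtain $M(\sigma) \leq M(\sigma')-m$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
The inequality $n > m$ follows from (\ref{first}). Define
$$\sigma_0 = 1, \qquad \sigma_{j+1} = 2^{4L^2\sigma_j+3}, \qquad
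  \tau_j = 8L^2\sigma_j.$$
These sequences are increasing. If $\tau_{L-2} \leq m$, then Proposition \ref{step}
applies to each of $\sigma_0,\ldots,\sigma_{L-2}$, and yields
$$N \geq M(\sigma_{L-1}) \geq 2(m+1)+(L-1)m > Lm,$$
a contradiction. Hence $m < \tau_{L-2}$.

As $L \geq 3$, we have $64L^2 \leq 2^{4L^2} \leq 2^{\tau_j/2}$ for all $j$, and so
$$\tau_{j+1} = 64L^2 \cdot 2^{\tau_j/2} \leq 2^{\tau_j}.$$
Also $\tau_0 = 8L^2 \leq t_{L+2}$. By induction $\tau_j \leq t_{L+2+j}$, whence
$m < t_{2L}$ and $\log^* m \leq 2L$. Finally, $N/m > 2$ implies that
$L < N/m+1 < 3N/(2m) = 3n/m$. Thus $\log^* m < 6n/m$, as stated. \qed

\medskip
{\bf Proof of Corollary \ref{linear}.}
For $m \geq 4$, Theorem \ref{main1} shows that $w_m$ is not surjective on the simple
group $Sp_{2n}(2)$ with $n = \max(m,\lfloor \frac{1}{6}m\log^* m\rfloor)$. Hence
$N(w_m) > \frac{1}{6}m\log^* m$, while $w_m$ has length $7m+4$. \qed

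\section{Proof of Theorem \ref{main3}}

Let $p$ be the characteristic. The long root elements of $G$ are the transvections
in the linear, unitary, and symplectic cases, and the Siegel transformations
attached to totally singular $2$-spaces in the orthogonal case. They form a single
orbit under $GL_N(q)$, $GU_N(q)$, the group of symplectic similitudes, or the full
orthogonal group, respectively. Each of these groups normalizes $G$ and therefore
preserves $w(G)$. So it suffices to find one long root element in $w(G)$.

\begin{lem}\label{magnus}
{\sl There is an integer $k$ with $1 \leq k \leq l$ for which the following holds.
Let $U$ be the group of upper unitriangular matrices on the $\FF_p$-space with basis
$e_0,\ldots,e_k$. Then $w(U)$ contains an element $z$ that fixes
$e_0,\ldots,e_{k-1}$ and sends $e_k$ to $e_k+ce_0$, with $c \in \FF_p^\times$.}
\end{lem}

\begin{proof}
Write $w = x_{i_1}^{n_1}\cdots x_{i_h}^{n_h}$ with $i_j \neq i_{j+1}$, and let
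$n_j = p^{c_j}n_j'$ with $p \nmid n_j'$. Expand $w(1+X_1,1+X_2,\ldots)$ as a power
series over $\FF_p$ in non-commuting variables. The monomial
$X_{i_1}^{p^{c_1}}\cdots X_{i_h}^{p^{c_h}}$ has coefficient
$n_1'\cdots n_h' \neq 0$, and its degree is at most $l$. Choose a non-constant
monomial $X_{j_1}\cdots X_{j_k}$ of least degree whose coefficient $c$ is non-zero.
Then $k \leq l$.

Define $A_ie_t = e_{t-1}$ if $t \geq 1$ and $j_t = i$, and $A_ie_t = 0$ otherwise.
Every product of more than $k$ of the $A_i$ vanishes. The only non-zero product of
exactly $k$ of them is $A_{j_1}\cdots A_{j_k}$, which sends $e_k$ to $e_0$ and kills
the other basis vectors. So we can take $z = w(1+A_1,1+A_2,\ldots)$.
\end{proof}

Since $U \leq SL_{k+1}(q)$ and $z$ is a transvection, Lemma \ref{magnus} settles the
linear case. In the orthogonal case, the Witt index is at least $l+1$. So $G$
contains a subgroup $SL_{k+1}(q)$ stabilizing a dual pair of totally singular
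subspaces, and the transvections of this subgroup are long root elements of $G$.

It remains to treat the symplectic and unitary groups. Let $F = \FF_q$ with the
trivial involution $\theta \mapsto \bar\theta$ in the first case, and let
$F = \FF_{q^2}$ with $\bar\theta = \theta^q$ in the second. We may define $G$ by a
skew-Hermitian form, linear in the first variable. Consider the $F$-space with basis
$e_0,\ldots,e_k,f_0,\ldots,f_k$, in which the $e_i$ and the $f_i$ span totally
isotropic subspaces and $(e_i,f_j) = -(f_j,e_i) = \delta_{ij}$. The group $U$ acts on
it by isometries, naturally on the $e_i$ and dually on the $f_i$. It fixes $e_0$ and
$f_k$, and
$$z(v) = v+c(v,f_k)e_0+c(v,e_0)f_k.$$

Choose $\theta \in F$ with $\theta+\bar\theta \neq 0$. This is possible because $q$
is odd in the symplectic case. The vector $u = e_0+\theta f_k$ is isotropic and fixed
by $U$. So $U$ acts by unipotent isometries on the non-degenerate space
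$u^\perp/\langle u\rangle$, of dimension $2k$. For $v \in u^\perp$ we have
$(v,e_0) = -\bar\theta\,(v,f_k)$, and $e_0 \equiv -\theta f_k$ modulo $u$. Hence
$$z(v) \equiv v-c(\theta+\bar\theta)(v,f_k)f_k \pmod{\langle u\rangle}.$$
As $f_k \in u^\perp \setminus \langle u\rangle$, the element $z$ induces a
transvection. Embed $u^\perp/\langle u\rangle$ in the natural module of $G$, and let
$U$ act trivially on its orthogonal complement. We obtain a homomorphism $U \to G$
that sends $z \in w(U)$ to a transvection, and the proof is complete. \qed

\end{document}
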